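\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Minimal hypersurfaces in asymptotically conical manifolds]{On unbounded minimal hypersurfaces in asymptotically conical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Does a manifold with a conical end contain a complete embedded minimal hypersurface that runs out along this end? We show that it does in dimensions four to seven, for an open and dense set of metrics asymptotic to any given cone whose link has positive Ricci curvature. The hypersurfaces are smooth and asymptotic to the cone over the min-max hypersurface of the link. Their Morse index is infinite whenever this cone is unstable.

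When there are no closed minimal hypersurfaces, we prove in addition that their union is dense for generic metrics, and that for every metric each point lies on a stationary integral varifold with one smooth end.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the existence of smooth, properly embedded minimal hypersurfaces of infinite area in manifolds with a conical end. Montezuma \cite{Mon} asked whether unbounded minimal surfaces in asymptotically flat three-manifolds arise from mountain pass problems whose boundaries go to infinity. As evidence, he showed that the planes through the origin of the Schwarzschild manifold have Morse index one. For a general conical end, the hypersurface one is looking for has infinite index, so it is out of reach of min-max with a fixed number of parameters. We show that a variational problem with diverging boundaries produces it nevertheless, in dimensions in which the theory of minimal discs is not available.

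Let $(N^n,h)$ be a closed connected manifold with positive Ricci curvature, where $3\leq n\leq 6$, and fix $\tau>0$. Let $M^{n+1}$ be a connected manifold with an end identified with $[r_0,\infty)\times N$. We denote by $\mathcal G$ the space of smooth metrics on $M$ that satisfy, on this end,
\begin{equation}\label{eq-AC}
|\nabla^j(g-g_C)| = O(r^{-\tau-j}) \text{ for all } j\geq 0, \quad \text{where } g_C = dr^2+r^2h.
\end{equation}
Its topology is given by these weighted norms and by smooth convergence on compact sets.

The Allen--Cahn mountain pass on $N$ produces a connected, separating, embedded minimal hypersurface $\gamma\subset N$ of index one, see Section \ref{sect-link}. We fix $\gamma$ and a unit normal $\nu$, and write $|\gamma|$ for its area. By the graph of a small function $v=v(s,x)$, $x\in\gamma$, we mean the set of points $(e^s,\exp_x(v(s,x)\nu))$ of the end.

\begin{defi}
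A \emph{filling} of $\gamma$ is a smooth, connected, properly embedded minimal hypersurface without boundary in $(M,g)$ which, outside a compact set, is the graph of a function that decays exponentially in $s$ together with all its derivatives.
\end{defi}

A filling is complete, and its area in $\{r\leq\rho\}$ is asymptotic to $|\gamma|\rho^n/n$. Our main result is the following.

\begin{thm}\label{thm-A}
The metrics for which $\gamma$ has a filling contain an open and dense subset of $\mathcal G$.
\end{thm}

The link is not perturbed, and $\gamma$ may be degenerate. Nothing is assumed about the rest of $M$, which may have other ends, closed minimal hypersurfaces, or a horizon.

The second variation of the cone over $\gamma$ is $\int e^{ns}(v_s^2-vL_\gamma v)$, where $L_\gamma$ is the Jacobi operator of $\gamma$. By Hardy's inequality, the cone is unstable precisely when the first eigenvalue of $-L_\gamma$ is less than $-n^2/4$. This happens, for instance, if $Ric_h>n^2/4$. In that case every filling contains infinitely many disjoint unstable annuli, and so has infinite index.

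In the absence of closed minimal hypersurfaces we can also prescribe where the filling goes.

\begin{thm}\label{thm-B}
Suppose that $M$ has no boundary and no other ends, and that $g\in\mathcal G$ admits no closed embedded minimal hypersurface. Let $f\geq 0$ be a non-zero smooth function with compact support. Then, for every $a_0>0$, there is $a\in[0,a_0]$ such that $(1+af)^{2/n}g$ admits a filling of $\gamma$ that meets $\{f>0\}$. For a generic metric satisfying these hypotheses, the union of the fillings is dense in $M$.
\end{thm}

By Frankel's argument, there are no closed minimal hypersurfaces if $Ric_g\geq 0$. Thus $g$ can be any complete Ricci-flat asymptotically conical metric in these dimensions. For the metric $g$ itself we obtain:

\begin{thm}\label{thm-C}
Under the hypotheses of Theorem \ref{thm-B}, every point of $(M,g)$ lies in the support of a stationary integral $n$-varifold which, outside a compact set, is a smooth graph of multiplicity one asymptotic to the cone over $\gamma$. It is a limit of fillings for metrics that converge smoothly to $g$.
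\end{thm}

We do not prove that a smooth filling exists for every metric. The varifold of Theorem \ref{thm-C} might have singularities in a compact set.

The closest earlier result is due to Chodosh and Ketover \cite{ChoKet}. They found a minimal plane through each point of an asymptotically flat three-manifold without closed minimal surfaces, and extended this to ends asymptotic to cones over round spheres, where the planes have infinite index. Mazet and Rosenberg \cite{MazRos} prescribed three points in the flat case. These arguments rest on degree theory and curvature estimates for embedded discs. Carlotto and De Lellis \cite{CarDeL} constructed min-max geodesic lines in asymptotically conical surfaces. In higher dimensions, He, Shi, and Yu \cite{HeShiYu} obtained area-minimizing hypersurfaces in asymptotically flat ends. On the other hand, Ding, Jost, and Xin \cite{DJX} ruled out stable hypersurfaces of Euclidean area growth in manifolds of non-negative Ricci curvature that are sufficiently curved at infinity. The non-compact min-max theorems of Chambers and Liokumovich \cite{ChaLio} and Song \cite{Song} give hypersurfaces of finite area.

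Our construction couples the Allen--Cahn energy in a large domain with the area of an exact minimal graph outside it, whose outer boundary diverges. The graph carries all but finitely many of the unstable directions. The monotonicity formula shows that the two pieces fit together whenever the inner one comes close to the center. A count modelled on the flip argument of \cite{ChoKet} shows that some solutions do come close, but regularity requires one whose index in the inner domain is bounded. To find it, we show that sublevel sets of the energy have only short-lived homology in high degrees, uniformly in the Allen--Cahn parameter, and we truncate the Euler characteristic. The conformal factor, whose use follows Irie, Marques, and Neves \cite{IMN}, is what makes this truncation possible.

\section{Allen--Cahn solutions with prescribed boundary values}\label{sect-AC}

This section has three parts. We first recall the convergence theory and show that $\gamma$ has least mass. We then prove interior estimates that hold for all solutions, regardless of their index. Finally, we study the Dirichlet problem in a large domain.

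\subsection{Limit varifolds and the link}\label{sect-link}

Let $W$ be a smooth even function with $W(u)=\frac12(1-u^2)^2$ for $|u|\leq 2$, such that $W''$ is positive for $|u|\geq 2$ and constant for large $|u|$. We set
\begin{equation*}
e=\frac34\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big),\quad
\xi=\frac34\Big(\frac\eps2|\nabla u|^2-\frac{W(u)}\eps\Big),\quad
T=eg-\frac{3\eps}4\,du\otimes du,
\end{equation*}
and $E_\eps(u)=\int e$. The profile $\tanh(\cdot/\eps)$ has energy one. We write $E^N_\eps$ for the energy on $(N,h)$.

A \emph{solution} is a function with $|u|\leq1$ and $\eps^2\Delta u=W'(u)$. For a solution, $T$ is divergence free. If $\Pi$ is the projection onto a hyperplane orthogonal to $\nabla u$, then $T=(e+\xi)\Pi-\xi g$. So $T$ has the eigenvalue $e$ with multiplicity $n$, and the eigenvalue $-\xi$.

We use the following results. They are local, and their proofs allow smoothly convergent metrics; see \cite{Gua} for the Riemannian setting. Let $u_i$ be solutions with $\eps_i\to0$ and locally bounded energy.
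\begin{itemize}
\item[(a)] (Hutchinson and Tonegawa \cite{HT}.) Along a subsequence, $\xi\to0$ in $L^1_{loc}$, and $T$ converges to $\Pi\, dV$ for a stationary integral varifold $V$. Away from $\spt V$, the $u_i$ converge locally uniformly to $\pm1$. The multiplicity of $V$ is odd almost everywhere on the reduced boundary of $\{\lim u_i=1\}$, and even almost everywhere else.
\item[(b)] (Tonegawa and Wickramasekera \cite{TW}.) If the $u_i$ are stable, then $\spt V$ is a stable embedded hypersurface away from a subset of codimension at least seven in it.
\end{itemize}

We also need \emph{weighted solutions}, that is, critical points of $\int\omega e$ with $\omega>0$. They are the $S^1$-invariant solutions on $M\times S^1$ with the metric $g+\omega^2d\theta^2$. Hence (a) holds for smoothly convergent weights, with $V$ stationary for $\omega^{2/n}g$. Moreover:
\begin{itemize}
\item[(c)] If weighted solutions on $M$ have bounded Morse index, then $\spt V$ is a smooth embedded hypersurface.
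\end{itemize}
This is the argument of Guaraco \cite{Gua}. Stability in $U$ implies stability in $U\times S^1$, because first eigenfunctions are invariant. An invariant singular set of dimension zero is empty, so (b) gives smoothness away from finitely many points. The index bound also makes $V$ stable in a punctured neighborhood of each of these points, and they are removable by \cite{SS}.

Consider now the mountain pass values of $E^N_\eps$ over paths from $1$ to $-1$. Along a sequence $\eps\to0$, they converge to the mass of a smooth minimal hypersurface $\gamma$ \cite{Gua}. It has multiplicity one and is connected \cite{Bel}, so it separates $N$ by (a). Its index is at most one \cite{Hie}. Since $Ric_h>0$, the eigenvalues of $-L_\gamma$ satisfy
\begin{equation*}
\lambda_1<0\leq\lambda_2\leq\lambda_3\leq\ldots
\end{equation*}
Let $\phi_i$ be orthonormal eigenfunctions, with $\phi_1>0$. For $y=\sum y_i\phi_i$ we write $Q(y)=\sum\lambda_iy_i^2$. The next proof extends the sweepouts by equidistant sets of \cite{Zhou, Bel} to singular varifolds.

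\begin{prop}\label{prop-least}
Let $V$ be a non-zero stationary integral $(n-1)$-varifold in $N$ with support $Z$, and let $U$ be a union of components of $N\setminus Z$. If $V$ has multiplicity at least two almost everywhere on $Z\setminus\partial^*U$, then $\|V\|(N)\geq|\gamma|$.
\end{prop}

\begin{proof}
The distance $d_Z$ to $Z$ is superharmonic on $N\setminus Z$. Indeed, suppose that a function with positive Laplacian touches $d_Z$ strictly from below. Transport its level set along the minimizing geodesic to $Z$. By the Riccati equation and $Ric_h>0$, we obtain a strictly mean convex region that locally contains $Z$ and whose boundary touches $Z$. This contradicts the maximum principle \cite{Whi-max}.

It follows that the areas of $\{d_Z=t\}\cap U$ and $\{d_Z=t\}\setminus U$ agree almost everywhere with non-increasing functions of $t>0$. Let $A_+$ and $A_-$ be their limits at zero. By lower semicontinuity, both are at least the perimeter $\mathcal H^{n-1}(\partial^*U)$. The set $Z$ is rectifiable and has a lower density bound, so its Minkowski content equals its measure \cite[Theorem 2.104]{AFP}. That is, $A_++A_-=2\mathcal H^{n-1}(Z)$. Therefore
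\begin{equation*}
A_\pm\leq 2\mathcal H^{n-1}(Z)-\mathcal H^{n-1}(\partial^*U)\leq\|V\|(N).
\end{equation*}
Let $\tilde d$ equal $d_Z$ on $U$ and $-d_Z$ elsewhere. The functions $\tanh((\tilde d-t)/\eps)$, for $t\in[-\infty,\infty]$, join $1$ to $-1$. By the coarea formula their energies are at most $\max A_\pm$.
\end{proof}

\subsection{Interior estimates}

The first estimate below is a version of Modica's inequality \cite{Mod}. For the second we use Serre's theorem \cite[Section 2.2]{Ser}: if $\mathsf A$ is a compactly supported field of positive semi-definite symmetric matrices on $\R^{n+1}$, then
\begin{equation}\label{eq-serre}
\int(\det \mathsf A)^{1/n}\leq C\|\Div \mathsf A\|_{L^1}^{(n+1)/n}.
\end{equation}

\begin{lemma}\label{lem-interior}
Let $\eps\leq\rho\leq1$, and let $u$ be a solution in a ball $B_{4\rho}$ on which $\rho^{-2}g$ has bounded geometry. Then $\xi\leq CW(u)/\rho$ in $B_{2\rho}$. If the energy is at most $\Lambda$, then
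\begin{equation*}
\int_{B_\rho}|\xi|\leq C(\Lambda)\,\eps^{1/(n+2)}\rho^{-1}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $|u|<1$. In the metric $\eps^{-2}g$, write $u=\tanh z$, $P=|\nabla z|^2$, and $L=\rho/\eps$. Then $\xi=\frac3{4\eps}W(u)(P-1)$ and $\Delta z=2u(P-1)$. Where $P>1$, Bochner's formula and the inequality $|\nabla^2z|^2\geq(\Delta z)^2/(n+1)$ give
\begin{equation*}
\tfrac12\Delta P\geq\tfrac4{n+1}(P-1)^2-2\sqrt P\,|\nabla P|-CL^{-2}P.
\end{equation*}
Let $\zeta$ be a cutoff function at scale $L$. A positive maximum $q$ of $\zeta^2(P-1)$ then satisfies
\begin{equation*}
q^2\leq CL^{-1}q\sqrt{1+q}+CL^{-2}(1+q).
\end{equation*}
Hence $q\leq C/L$, which is the first assertion.

Return to the metric $g$, and let $\zeta$ be a cutoff function between $B_\rho$ and $B_{2\rho}$. Choose $\kappa=C/\rho$ with $\xi\leq\kappa$. In coordinates, the matrix $\zeta(T^{ij}+\kappa g^{ij})$ is positive semi-definite, and its divergence has $L^1$ norm at most $C/\rho$. Since $e\geq-\xi$, its determinant is at least $c(\kappa-\xi)^{n+1}$ in $B_\rho$. By \eqref{eq-serre},
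\begin{equation*}
\|\xi\|_{L^{(n+1)/n}(B_\rho)}\leq C/\rho.
\end{equation*}
Testing the equation with $\zeta u$ gives $\int_{B_\rho}u^2(1-u^2)\leq C\eps$, and the energy bound gives $\int(1-u^2)^2\leq C\eps$. Thus $\int_{B_\rho}(1-u^2)\leq C\eps$. As $|\xi|\leq C(1-u^2)^2/\eps$, we get $\int_{B_\rho}|\xi|^{1/2}\leq C\eps^{1/2}$. H\"older's inequality between the exponents $1/2$ and $(n+1)/n$ finishes the proof.
\end{proof}

\subsection{The Dirichlet problem in a large domain}\label{sect-dirichlet}

We treat two cases simultaneously.
\begin{itemize}
\item[(I)] $(M,g)$ satisfies the hypotheses of Theorem \ref{thm-B}.
\item[(II)] $M=(0,\infty)\times N$, the metric $g$ satisfies \eqref{eq-AC} and equals $g_C$ near the vertex, and $|\nabla(r\nabla r)-g|\leq1/10$ everywhere.
\end{itemize}
In case (II) the vertex has zero capacity. Vector fields that equal $r\nabla r$ near the vertex may be used in first variation formulas, since cutting them off at $r=\rho$ makes an error bounded by a multiple of the energy in $\{r<2\rho\}$.

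In both cases there is a vector field $Y$, equal to $r\nabla r$ for large $r$, with
\begin{equation}\label{eq-Y}
\Div_\Pi Y\geq c>0 \text{ for all hyperplanes } \Pi.
\end{equation}
In case (II), take $Y=r\nabla r$. In case (I), a theorem of White \cite[Section 2]{Whi-iso} says that a compact, strictly mean convex domain of dimension at most seven without closed embedded minimal hypersurfaces supports no non-zero stationary varifold of codimension one. By the Hahn--Banach theorem, some field $Y_0$ satisfies \eqref{eq-Y} on a large compact set. We add a small multiple of a cutoff of $Y_0$ to $\zeta(r)r\nabla r$, where $\zeta$ increases from $0$ to $1$ inside this set.

Given a large $R$, we replace $g$ by $R^{-2}g$ and $r$ by $r/R$ without changing notation, and we set $\Omega=\{r\leq1\}$. In case (I), the sets $\{r\leq\rho\}$ include the compact part of $M$. The symbol $o(1)$ denotes a quantity that tends to zero as $R\to\infty$.

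We call a weight $\omega\geq1$ \emph{admissible} if $\omega-1$ has compact support in $\{r<1/10\}$ and $\omega\Div_\Pi Y+Y(\omega)>0$ for all $\Pi$. The metric $\omega^{2/n}g$ then has no non-zero stationary varifold of finite mass and bounded support.

Let $u$ be a weighted solution in $\Omega$ with smooth boundary values $b$, and let $X$ be a vector field equal to $r\nabla r$ near $\partial\Omega$. On $\partial\Omega$, the normal-normal component of $T$ is at most the energy density of $b$. Hence
\begin{equation}\label{eq-poh}
\int_\Omega \omega\, T\cdot\nabla X+e\,X(\omega)\leq(1+o(1))E^N_\eps(b).
\end{equation}

\begin{prop}\label{prop-energy}
For $R$ large and $\eps$ small, every solution with $\omega=1$ satisfies $E_\eps(u)\leq C(R)E^N_\eps(b)$.
\end{prop}

\begin{proof}
By \eqref{eq-poh}, it is enough to show that $T\cdot\nabla Y\geq ce$. Where $|\nabla Y-g|\leq1/10$, we have $T\cdot\nabla Y\geq ne-\xi-|T|/10\geq e$. The remaining region is compactly contained in the interior of $\Omega$. There $\xi\leq C\eps e$ by Lemma \ref{lem-interior}, and we apply \eqref{eq-Y} to $T\cdot\nabla Y=(e+\xi)\Div_\Pi Y-\xi\Div Y$.
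\end{proof}

Let $d$ be the signed distance to $\gamma$ in $N$. Let $\hat d$ be a smooth function that equals $d$ near $\gamma$ and has the sign of $d$ everywhere, and put $b_\eps=\tanh(\hat d/\eps)$.

For a smooth function $y$ on $\gamma$ that is small in $C^4$, let $\Phi_y$ be the diffeomorphism of $\Omega$ given in Fermi coordinates by
\begin{equation*}
(r,x,d)\mapsto(r,x,d+\zeta(r,d)y(x)).
\end{equation*}
Here $\zeta$ is a fixed cutoff function, equal to one near $(1,0)$ and supported where $r>1/2$ and $|d|$ is small. We set $g_y=\Phi_y^*g$. A solution for $g_y$ with boundary values $b$ is the same as a solution for $g$ with boundary values $b\circ\Phi_y^{-1}$.

\begin{prop}\label{prop-boundary}
There are $\kappa,\alpha,C>0$, independent of large $R$ and small $y$, with the following property. Let $u$ be a weighted solution for $g_y$ with admissible weight, boundary values $b_\eps$, and $\eps$ small. Outside the wedge
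\begin{equation*}
\{\kappa|\hat d|\leq1-r+C\eps|\log\eps|\},
\end{equation*}
we have $e\leq C\eps$, and $u$ is within $2\eps^2$ of the sign of $d$. Moreover, for $\rho\leq 1/2$,
\begin{equation}\label{eq-collar}
\int_{\{r>1-\rho\}}e\leq C\rho^\alpha\int_{\{r>1/2\}}e+C\eps|\log\eps|.
\end{equation}
\end{prop}

\begin{proof}
Extend $g_y$ slightly beyond $\partial\Omega$. Let $z$ be the signed distance to the hypersurface $\{r=1-\kappa\hat d\}$, positive on the outer side. For small $\kappa$ we have $\Delta z\geq1$ on $\{|z|\leq c_0\}$, with $c_0$ independent of $\kappa$. Fix $\kappa$ so small that $z<c_0/4$ on $\Omega$ and $z\leq\hat d$ on $\partial\Omega\cap\{z\geq0\}$.

Put $\lambda=2\eps|\log\eps|$. For $t\in[\lambda,c_0/2]$, let $q=\tanh((z-t)/\eps)$ and $\underline u_t=q-\eps^2$. This function is less than $-1$ where $z\leq t-\lambda$, and it is less than $b_\eps$ on $\partial\Omega$. On $\{|z|\leq c_0\}$,
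\begin{equation*}
\eps^2\Delta\underline u_t-W'(\underline u_t)=\eps(1-q^2)\Delta z+W'(q)-W'(q-\eps^2)>0,
\end{equation*}
because $W''>0$ near $\pm1$. Decreasing $t$ from $c_0/2$ to $\lambda$, the maximum principle gives $u\geq\underline u_\lambda$. So $u\geq1-2\eps^2$ on $\{z\geq2\lambda\}$. The other side of $\gamma$ is symmetric. Gradient estimates at scale $\eps$ now give the first assertion, and they give $|\nabla u|\leq C/\eps$ near $\partial\Omega$.

In particular, the energy within distance $4\eps$ of $\partial\Omega$ is at most $C\eps|\log\eps|$. In the rest of $\{r>1/2\}$, Lemma \ref{lem-interior} gives $e\leq CW(u)/\eps$.

Let $\varrho^2=(1-r)^2+d^2$, and consider the field $X=(r-1)\partial_r+d\,\partial_d$, which is tangent to $\partial\Omega$. For $\varrho$ and $y$ small and $R$ large, $\nabla X$ is as close as we wish to an orthogonal projection of rank two. The trace of $T$ on any two-plane is at least $e-\xi=3W(u)/(2\eps)$. Hence $T\cdot\nabla X\geq ce$ for small $\varrho$, outside the collar of width $4\eps$.

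We test $\Div T=0$ with $X$, cut off between $\varrho=\rho$ and $\varrho=2\rho$. The boundary term is at most $C\int_N|d|\,|\nabla b_\eps|\leq C\eps$. We obtain
\begin{equation*}
\int_{\{\varrho<\rho\}}e\leq C\int_{\{\rho<\varrho<2\rho\}}e+C\eps|\log\eps|.
\end{equation*}
Filling the hole and iterating gives \eqref{eq-collar} for the tube $\{\varrho<\rho\}$. The first assertion then gives it for the whole collar.
\end{proof}

We extend boundary values $b$ to $\Omega$ by multiplying with a fixed cutoff function of $r$ supported in $\{r>1/2\}$. We write $u=b+w$ with $w\in H^1_0(\Omega)$.

\begin{cor}\label{cor-drift}
For fixed large $R$ there are $C,\alpha'>0$ such that, for all small $y$ and $\eps$, every critical point of $w\mapsto E_\eps(b_\eps+w;g_y)$ satisfies
\begin{equation*}
\Big|\frac{\partial}{\partial\eps}E_\eps(b_\eps+w;g_y)\Big|<C\eps^{\alpha'-1}.
\end{equation*}
\end{cor}

\begin{proof}
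The energy is bounded by Proposition \ref{prop-energy}. The derivative, multiplied by $\eps$, equals $\int_\Omega\xi$ plus a boundary term of size at most $C\int_N|\eps\partial_\eps b_\eps|\leq C\eps$.

In case (II), testing with a cutoff of $r\partial_r$ and filling the hole shows that the energy in $\{r<\rho\}$ is at most $C\rho^\alpha$, after decreasing $\alpha$. The points at distance at least $\rho$ from $\partial\Omega$ and from the vertex can be covered by $C\rho^{-n-1}$ balls of radius $c\rho$. So Lemma \ref{lem-interior} and \eqref{eq-collar} give
\begin{equation*}
\int_\Omega|\xi|\leq C\rho^{-n-2}\eps^{1/(n+2)}+C\rho^\alpha+C\eps|\log\eps|.
\end{equation*}
Take $\rho$ to be a small power of $\eps$.
\end{proof}

\section{Monotonicity formula and matching with the end}\label{sect-match}

In this section we construct minimal graphs outside $\Omega$ and couple their area to the Allen--Cahn energy. We then show that the two pieces fit together whenever the inner one comes close to the center.

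\subsection{Minimal graphs with diverging boundaries}

Set
\begin{equation*}
\mu_i=\frac n2+\operatorname{Re}\sqrt{\frac{n^2}4+\lambda_i},\qquad \|y\|_k^2=\sum\mu_i^{2k}y_i^2.
\end{equation*}
Then $\|\cdot\|_k$ is a norm on $H^k(\gamma)$, and
\begin{equation}\label{eq-mu}
\mu_i^2-\lambda_i=n\mu_i\geq n^2\quad\text{for }i\geq2.
\end{equation}
We fix $k>n+5$ such that $k+\frac12$ is an integer. The graph of $v$ is minimal if and only if
\begin{equation*}
\mathcal Jv:=v_{ss}+nv_s+L_\gamma v=\mathcal N(v).
\end{equation*}
Here $\mathcal N$ is a smooth function of $(s,x)$ and of the two-jet of $v$. It is the sum of a term independent of $s$ that vanishes to second order, and a term that is $O(R^{-\tau}e^{-\tau s})$ with all its derivatives.

If the boundary value at $s=0$ of a minimal graph over $\{s\leq0\}$ varies with velocity $\dot y$, its area varies by $\int_\gamma p\,\dot y$. We call $p$ the \emph{flux}. It is a function of the one-jet of $v$ at $s=0$, it is strictly increasing in $v_s$, and it equals $v_s$ up to quadratic terms and $o(1)$. For a graph over $\{s\geq0\}$, the area varies by $-\int_\gamma p\,\dot y$.

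We consider lengths $S\geq R$. If $\lambda_1<-n^2/4$, we also require that $S\sqrt{-\lambda_1-n^2/4}\in\frac\pi2+\pi\Z$. The next construction follows the method of Caffarelli, Hardt, and Simon \cite{CHS}.

\begin{prop}\label{prop-exterior}
There are $\delta,\eta_0,C>0$, independent of large $R$ and of $S$, with the following property. For $D:=|t|+\|y\|_k\leq\eta_0$, there is a minimal graph $v$ over $[0,S]\times\gamma$ that depends smoothly on $(t,y)\in\R\times H^k$, has $v(0,\cdot)=y$, and has $v(S,\cdot)$ independent of $y$. It satisfies
\begin{equation*}
\|v\|_{H^{k+1/2}([s,s+1]\times\gamma)}\leq Ce^{-\delta s}(D+o(1)),
\end{equation*}
and its flux $p^{out}$ satisfies
\begin{equation}\label{eq-pout}
\Big\|p^{out}-t\phi_1+\sum\mu_iy_i\phi_i\Big\|_{k-1}\leq CD^2+o(1).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal H^j_\delta$ be the space with norm $\sup_se^{\delta s}\|v\|_{H^j([s,s+1]\times\gamma)}$. The exponents of $\mathcal J$ on the mode $\phi_i$ are the roots of $z^2+nz=\lambda_i$. For $i\geq2$, one is non-negative and the other is at most $-n$. For $i=1$, both have negative real part. Choose $\delta\in(0,\tau)$ so that these real parts are less than $-\delta$.

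By separation of variables, on $[0,\infty)\times\gamma$ the map
\begin{equation*}
v\mapsto\big(\mathcal Jv,\ v(0,\cdot),\ \langle v_s(0,\cdot),\phi_1\rangle\big)
\end{equation*}
is an isomorphism from $\mathcal H^{k+1/2}_\delta$ onto $\mathcal H^{k-3/2}_\delta\times H^k\times\R$. The implicit function theorem gives minimal graphs $v^t$, of norm at most $C|t|+o(1)$, with
\begin{equation*}
v^t(0,\cdot)=0,\qquad v^t_s(0,\cdot)=t\phi_1+O(t^2)+o(1).
\end{equation*}

We now look for $v=v^t+e^{-ns/2}z$ with $z(0,\cdot)=y$ and $z(S,\cdot)=0$. The equation becomes
\begin{equation}\label{eq-z}
z_{ss}+\Big(L_\gamma-\frac{n^2}4\Big)z=e^{ns/2}\big(\mathcal N(v^t+e^{-ns/2}z)-\mathcal N(v^t)\big).
\end{equation}
The right-hand side vanishes at $z=0$. As a map from $\mathcal H_0^{k+1/2}$ to $\mathcal H_\delta^{k-3/2}$, it has Lipschitz constant at most $C(|t|+\|z\|)+o(1)$.

The linear Dirichlet problem for the left-hand side has an inverse from $\mathcal H_\delta^{k-3/2}\times H^k$ to $\mathcal H_0^{k+1/2}$ that is bounded independently of $S$. On $\phi_1^\perp$, this holds because $L_\gamma-n^2/4\leq-n^2/4$. On the first mode, our choice of $S$ bounds the Green's function with pole at $s'$ by $C(1+s')$, which is integrable against $e^{-\delta s'}$.

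Thus \eqref{eq-z} can be solved by contraction. The solution differs by $O(D^2)+o(1)$ from that of the homogeneous linear problem. For the latter, the $s$-derivative of $e^{-ns/2}z$ at $s=0$ is $-\sum(\mu_i+O(1/S))y_i\phi_i$. This gives \eqref{eq-pout}.
\end{proof}

Let $G_t(y)$ be the area of this graph minus the area of the one with the same $t$ and $y=0$. Its $L^2$ gradient is $-p^{out}$. Therefore $G_t$ is bounded and Lipschitz for $\|\cdot\|_0$, uniformly in $S$.

\subsection{The coupled functional}\label{sect-coupled}

Let $\eta<\eta_0/3$ be a small constant, to be fixed in Proposition \ref{prop-deep}. Put
\begin{equation*}
\mathcal B_m=\{y\in\operatorname{span}(\phi_1,\ldots,\phi_m):\|y\|_k<2\eta\},\qquad y^\pm=\pm\eta'\phi_1,
\end{equation*}
where $\eta'=\eta/(2\|\phi_1\|_k)$. Let $\Psi$ be a smooth, convex, non-decreasing function on $[0,4\eta^2)$ that vanishes on $[0,\eta^2]$ and tends to infinity at $4\eta^2$. For $|t|\leq\eta$, $K\geq0$, and boundary values $b$, we consider the functional
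\begin{equation}\label{eq-F}
F(w,y)=E_\eps(b+w;g_y)+G_t(y)+\Psi(\|y\|_k^2)+\frac K2\|y-y^\pm\|_0^2
\end{equation}
on $H^1_0(\Omega)\times\mathcal B_m$. Its weighted version has $\int\omega e$ in place of $E_\eps$.

A computation in Fermi coordinates gives
\begin{equation}\label{eq-bdry-energy}
\lim_{\eps\to0}E^N_\eps(b_\eps\circ\Phi_y^{-1})=|\gamma|+\tfrac12Q(y)+O(\|y\|_{C^1}^3).
\end{equation}

\begin{lemma}\label{lem-path}
For small $\eta$ there is $c_\eta>0$ such that, for small $\eps$, the function $b_\eps\circ\Phi_{y^\pm}^{-1}$ can be joined to the constant $\mp1$ through smooth functions $N\to[-1,1]$ of energy at most $|\gamma|-2c_\eta$.
\end{lemma}

\begin{proof}
We treat the upper sign. First move $y$ linearly from $\eta'\phi_1$ to the constant $\eta'$. On this segment both $y$ and $L_\gamma y$ are positive, so $Q(y)\leq-c\eta^2$, and \eqref{eq-bdry-energy} applies. The resulting function is exponentially close in $H^1$ to $\tanh((d-\eta')/\eps)$, and we interpolate linearly between the two.

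Then follow $\tanh((d-t)/\eps)$ for $t\in[\eta',\infty]$. As in Proposition \ref{prop-least}, the area of $\{d=t\}$ is non-increasing for $t>0$, and it is less than $|\gamma|$ because $Q(1)<0$. Finally, mollify the path, keeping its endpoints fixed.
\end{proof}

\begin{defi}
Fix $R$, $m$, and $S$. Consider critical points of the weighted functionals \eqref{eq-F} with $\eps\to0$ and bounded critical values. Suppose that $y$, $t$, and $K$ converge, and that the weights converge smoothly to an admissible weight. A limit varifold $V$ of the functions $(b+w)\circ\Phi_y^{-1}$, together with these limit data, is called a \emph{configuration} if one of the following holds along the sequence:
\begin{itemize}
\item type 1: $b=b_\eps$ and $K=0$;
\item type 2: $b=b_\eps$ and $t=\pm\eta$, with the same sign as in $y^\pm$;
\item type 3: $E^N_\eps(b\circ\Phi_y^{-1})\leq|\gamma|-c_\eta$.
\end{itemize}
\end{defi}

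\subsection{Configurations that approach the center}

\begin{prop}\label{prop-deep}
The following holds if $\eta$ is small enough. Let $V_l$ be configurations with $R_l\to\infty$, whose weights tend to one smoothly on compact subsets of $(0,1]\times N$. Suppose that $\spt V_l$ meets $\{r\leq\rho_l\}$, where $\rho_l\to0$. Then, for large $l$, the configuration $V_l$ is not of type 2 or 3, and in $\{r\geq1/e\}$ it is a graph of multiplicity one, bounded in $H^{k+1/2}$. Moreover, $|t_l|+\|y_l\|_k\to0$, and $V_l$ converges to the cone over $\gamma$.
\end{prop}

\begin{proof}
We pass to subsequences freely. The constants $C$ do not depend on $\eta$.

\emph{Step 1: the density.} Let $\Lambda$ be the limit of the boundary energies, first as $\eps\to0$ and then as $l\to\infty$. Apply \eqref{eq-poh} to $X=\zeta(r)r\nabla r$, where $\zeta$ is non-decreasing and vanishes near $r=0$. The integrand is non-negative near $\partial\Omega$, and the term containing $\zeta'$ is non-negative in the limit $\eps\to0$. So the $V_l$ converge in $\{0<r<1\}$ to a stationary integral varifold $V$ for $g_C$, of mass at most $\Lambda/n$.

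The support of $V_l$ meets every level $\{r=c\}$ with $\rho_l<c<1$. Otherwise its inner part would be a non-zero stationary varifold of bounded support. By the lower density bound, $\spt V$ also meets every level.

Put $\theta(\rho)=n\rho^{-n}\|V\|(\{r<\rho\})$. The monotonicity formula of the cone says that $\theta$ is non-decreasing and that
\begin{equation}\label{eq-mono}
\theta(1)-\theta(0^+)=n\int r^{-n}|\partial_r^\perp|^2\,dV.
\end{equation}
A blow-up of $V$ at the vertex is the cone over a non-zero stationary integral varifold in $N$ of mass $\theta(0^+)$. By a diagonal argument, this cone is a limit of Allen--Cahn solutions, so it has the parity property in (a). Proposition \ref{prop-least} gives
\begin{equation}\label{eq-pinch}
|\gamma|\leq\theta(0^+)\leq\theta(1)\leq\Lambda.
\end{equation}
This excludes type 3.

\emph{Step 2: the inner graph.} For types 1 and 2, we have $\Lambda\leq|\gamma|+C\eta^2$ by \eqref{eq-bdry-energy}. By Proposition \ref{prop-boundary}, $V_l$ is supported in a wedge whose edge is the graph $\gamma_{y_l}\subset\partial\Omega$ of $y_l$. It is stationary away from this edge, its support contains the edge, and its mass near $\partial\Omega$ is uniformly small.

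Suppose for a moment that $\eta\to0$ along the sequence. Then \eqref{eq-mono} and \eqref{eq-pinch} show that $V$ is a cone of mass $|\gamma|/n$. Since it lies in the wedge, it is the cone over $\gamma$ with multiplicity one. Allard's interior and boundary regularity theorems \cite{All1, All2} then apply to $V_l$.

We conclude, by contradiction, that for small fixed $\eta$ and large $l$ the varifold $V_l$ is, in $\{r\geq e^{-2}\}$, the graph of a function $v$ on $[-2,0]\times\gamma$ with small $C^{1,\alpha}$ norm and $v(0,\cdot)=y$. From here on we omit the index $l$, write $D=|t|+\|y\|_k\leq3\eta$, and let $p$ be the flux of $v$.

By \eqref{eq-mono}, \eqref{eq-pinch}, and \eqref{eq-bdry-energy}, we have $\int v_s^2\leq C\|y\|_{C^1}^2+o(1)$. Hence $\|v\|_{L^2}\leq C\|y\|_{k-1}+o(1)$, and elliptic estimates bound $v$ in $H^{k+1/2}([-1,0]\times\gamma)$ by $CD+o(1)$.

The function $v^0=\sum y_ie^{\mu_is}\phi_i$ has the same boundary value as $v$. Since $\mu_i^2-\lambda_i=O(\mu_i)$, it satisfies $\|\mathcal Jv^0\|_{H^{k-3/2}}\leq C\|y\|_{k-1}$. The boundary estimate for $v-v^0$ therefore gives
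\begin{equation}\label{eq-pin}
\Big\|p-\sum\mu_iy_i\phi_i\Big\|_{k-1}\leq C\|y\|_{k-1}+CD^2+o(1).
\end{equation}

In the exact cone, the first variation formula for $r\partial_r$ shows that $\theta(1)$ is the integral over $\gamma_y$ of the radial component of the conormal. This integral equals $|\gamma|+\frac12Q(y)-\frac12\|p\|_0^2$, up to terms that are cubic in the one-jet of $v$. Since $\theta(1)\geq|\gamma|$, we find
\begin{equation}\label{eq-ham}
\|p\|_0^2\leq Q(y)+CD^3+o(1).
\end{equation}

\emph{Step 3: the equation for $y$.} The derivative of $E_\eps(\,\cdot\,;g_y)$ in a direction $\dot y$ is $\int T\cdot\nabla X$, where $X$ is the velocity of $\Phi_y$. No energy concentrates on $\partial\Omega$, so this converges to the first variation $\int_\gamma p\,\dot y$ as $\eps\to0$. Thus, for $i\leq m$,
\begin{equation}\label{eq-y}
p_i=p_i^{out}-2\Psi'(\|y\|_k^2)\mu_i^{2k}y_i-K(y_i-y_i^\pm).
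\end{equation}
For $2\leq i\leq m$, by \eqref{eq-pout}, this takes the form
\begin{equation}\label{eq-high}
p_i=-(\mu_i+c_i)y_i+z_i,\quad\text{with } c_i\geq0 \text{ and } \|z\|_{k-1}\leq CD^2+o(1).
\end{equation}
Inserting \eqref{eq-high} in \eqref{eq-ham} and using \eqref{eq-mu}, we obtain
\begin{equation*}
p_1^2+|\lambda_1|y_1^2+n^2\sum_{i\geq2}y_i^2\leq CD^3+o(1).
\end{equation*}
Comparing \eqref{eq-high} with \eqref{eq-pin}, we obtain
\begin{equation*}
\|y\|_k\leq C\|y\|_{k-1}+CD^2+o(1).
\end{equation*}
By interpolation, these two inequalities give $\|y\|_k+|p_1|\leq CD^{3/2}+o(1)$.

For small $\eta$, it follows that $\|y\|_k<\eta$ and $|y_1|<\eta'$. So the term with $\Psi'$ vanishes, and \eqref{eq-y} for $i=1$ gives
\begin{equation*}
|t+K(y_1^\pm-y_1)|\leq CD^{3/2}+o(1).
\end{equation*}
Either $K=0$, or the two terms on the left have the same sign. Hence $D\leq CD^{3/2}+o(1)$, and so $D\to0$ if $\eta$ is small. This excludes type 2. It also gives $\Lambda=|\gamma|$, so $V$ is the cone over $\gamma$, as in Step 2.
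\end{proof}

We now fix $\eta$. Arguing by contradiction, and using \eqref{eq-y}, we obtain the following consequence.

\begin{cor}\label{cor-match}
There is $\rho_0\in(0,1/10)$ such that the following holds for all large $R$, and all $m$ and $S$. Let $V$ be a configuration whose weight equals one on $\{r\geq\rho_0\}$ and whose support meets $\{r\leq\rho_0\}$. Then $V$ is not of type 2 or 3. In $\{r\geq1/e\}$ it is a graph of multiplicity one, uniformly bounded in $H^{k+1/2}$, and its flux satisfies $p_i=p_i^{out}$ for all $i\leq m$.
\end{cor}

\section{Counting critical points and existence of fillings}\label{sect-count}

This section contains the proofs of the three theorems. We begin with a statement in finite-dimensional Morse theory, then apply it to \eqref{eq-F}, and finish with a perturbation argument.

\subsection{A truncated Euler characteristic}

Homology is taken with $\Z_2$ coefficients, and $F^c$ denotes $\{F\leq c\}$.

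Let $\mathcal X$ be a contractible manifold without boundary. Let $F_\sigma$, $\sigma\in[-3,3]$, be smooth functions on $\mathcal X$ that depend continuously on $\sigma$ in $C^\infty_{loc}$. We assume that the sets $\{(\sigma,x):F_\sigma(x)\leq c\}$ are compact, and that all critical values are less than $A$. Let $\psi$ and $\chi\geq0$ be smooth functions, and let $\ell\in(0,1/10)$ be such that
\begin{equation*}
\chi\geq10\ell\quad\text{on }\{|\psi|\leq1/2\}.
\end{equation*}
We call a point \emph{active} at $\sigma$ if $\chi>0$ there and, for some $\vartheta\in[0,1]$, it is a critical point of $F_\sigma+\vartheta\chi$ with value at most $A+1$.

\begin{prop}\label{prop-count}
Suppose that, for some $j\geq1$:
\begin{itemize}
\item[(i)] $\psi>1/2$ at all critical points of $F_{-3}$, and $\psi<-1/2$ at all critical points of $F_3$;
\item[(ii)] there are no active points at $|\sigma|\geq1$;
\item[(iii)] the map $H_q(F_\sigma^c)\to H_q(F_\sigma^{c+\ell})$ is zero whenever $|\sigma|\leq1$, $q\geq j$, and $c\leq A+1$.
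\end{itemize}
Then there is an active point of Morse index at most $j+1$.
\end{prop}

\begin{proof}
Suppose that all active points have index at least $j+2$. We define a count of the critical points in $\{\psi>0\}$ and show that it does not depend on $\sigma$.

Fix $\sigma$, and write $F=F_\sigma$ and $F_{(i)}=F+i\chi/2$ for $i=0,1,2$. We only use levels below $A+1$ that are regular for these three functions. Write $H_q(c,c')=H_q(F^{c'},F^c)$, and define $H^{(i)}_q(c,c')$ in the same way for $F_{(i)}$.

\emph{Step 1: adding $\chi$ does not change low homology.} For small $\iota>0$, consider the function $\tilde F=(F-c)/(\chi+\iota)$. We have $\{\tilde F\leq0\}=F^c$, and $\{\tilde F\leq-i/2\}$ is a deformation retract of $F_{(i)}^c$.

A critical point of $\tilde F$ with value $-\vartheta\in[-1,0]$ is a critical point of $F+\vartheta\chi$ with value $c-\vartheta\iota$, and the two Hessians are positive multiples of each other. At such a point $\chi>0$, because otherwise $d\chi=0$ and $F$ would have a critical value in $[c-\iota,c]$. So the point is active.

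Approximating $\tilde F$ by a Morse function, we see that $F^c$ is obtained from $F^c_{(i)}$ by attaching cells of dimension at least $j+2$. Therefore the inclusions induce isomorphisms
\begin{equation*}
J_i:H_q^{(i+1)}(c,c')\to H_q^{(i)}(c,c'),\qquad i=0,1,
\end{equation*}
for $q\leq j$. If $|\sigma|\geq1$, they do so for all $q$.

\emph{Step 2: a projection.} Let $c'-c\leq5\ell$. Then $F_{(i+1)}^{c'}\cap\{|\psi|\leq1/2\}\subset F_{(i)}^c$. By excision, the homology of the pair $(F_{(i+1)}^{c'},F_{(i+1)}^{c'}\cap F_{(i)}^c)$ is the direct sum of a part carried by $\{\psi\geq0\}$ and a part carried by $\{\psi\leq0\}$. The map $J_i$ factors through this group. Let $P_i$ be the map obtained by inserting the projection onto the first summand.

On finely subdivided chains, $P_i$ discards the simplices contained in $\{\psi<0\}$. Hence $J_0P_1=P_0J_1=P_0P_1$. It follows that $P=P_0J_0^{-1}$ is an idempotent on $H_q(c,c')$, in the degrees of Step 1. It commutes with inclusions and with the connecting maps of triples of levels.

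\emph{Step 3: the count.} We consider the degree $q=j$ if $|\sigma|<1$, any $q\geq j$ if $|\sigma|=1$, and any $q>\dim\mathcal X$ if $|\sigma|>1$. In each case $P$ is defined in degrees up to $q$, and the maps $H_q(F^c)\to H_q(F^{c+\ell})$ vanish.

Let $Z_q(c,c')$ be the image of $H_q(F^{c'})$ in $H_q(c,c')$. It equals the kernel of $H_q(c,c')\to H_q(c,c'')$ for any $c''\geq c'+\ell$. Indeed, absolute classes die in $F^{c''}$, and conversely a class in this kernel is the boundary of an element of $H_{q+1}(c',c'')$. So $Z_q(c,c')$ is invariant under $P$ when $c'-c\leq3\ell$. Put $\bar H_q=H_q/Z_q$.

Take a partition into intervals $(c,c')$ of length at most $\ell$, starting below $\min F$ and ending in $[A,A+\ell]$. Define
\begin{equation*}
I_q(\sigma)=\sum_{(c,c')}\Big(\sum_{i<q}(-1)^i\rk P|_{H_i(c,c')}+(-1)^q\rk P|_{\bar H_q(c,c')}\Big).
\end{equation*}
The space $\bar H_q(c,c')$ is the kernel of $H_{q-1}(F^c)\to H_{q-1}(F^{c'})$. Hence, for $c<c'<c''$, the truncated sequence
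\begin{equation*}
0\to\bar H_q(c,c')\to\bar H_q(c,c'')\to\bar H_q(c',c'')\to H_{q-1}(c,c')\to H_{q-1}(c,c'')\to\cdots
\end{equation*}
is exact, and so is its image under $P$. Thus $I_q$ does not depend on the partition.

Regular levels remain regular for nearby $\sigma$. The corresponding groups are identified, compatibly with $P$, by the inclusions of slightly lower sublevel sets. So $I_q$ is locally constant in $\sigma$.

\emph{Step 4: independence of $q$.} Let $|\sigma|=1$ and $q\geq j$. By (iii), $H_q(F^c)$ is isomorphic to $Z_q(c_-,c)$ for $c-3\ell\leq c_-\leq c-\ell$. This defines $P$ on $H_q(F^c)$, independently of $c_-$. The exact sequence
\begin{equation*}
0\to\bar H_{q+1}(c,c')\to H_q(F^c)\to H_q(F^{c'})\to Z_q(c,c')\to0
\end{equation*}
commutes with $P$. Therefore
\begin{equation*}
(-1)^q(I_{q+1}-I_q)=\sum_{(c,c')}\big(\rk P|_{H_q(F^{c'})}-\rk P|_{H_q(F^c)}\big).
\end{equation*}
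The sum telescopes to zero, since the first sublevel set is empty and the last is contractible. Together with Step 3, this gives $I_q(-3)=I_q(3)$ for large $q$.

\emph{Step 5: the endpoints.} At $\sigma=-3$, by (i) and (ii), all critical points of $F_{(1)}$ below $A+1$ lie in $\{\psi>1/2\}$. For a fine partition, the gradient flow pushes every relative class into this set. So $P$ is the identity, and $I_q(-3)$ is the Euler characteristic of $\mathcal X$, which is one. In the same way $P=0$ at $\sigma=3$, and $I_q(3)=0$. This is a contradiction.
\end{proof}

\subsection{Solutions with bounded index in the inner domain}

\begin{prop}\label{prop-exist}
In either case (I) or case (II), let $R$ be large. Let $f\geq0$ be a non-zero smooth function with compact support in $\{r<\rho_0\}$, and let $a_0>0$ be so small that $1+af$ is admissible for $0\leq a\leq a_0$. Then there are $c_1>0$ and $j$ such that, for every $m$ and $S$, there is a configuration $V$ of type 1 with the following properties.
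\begin{itemize}
\item Its weight is $1+af$ for some $a\in[0,a_0]$, and $\int f\,d\|V\|\geq c_1$.
\item It is a limit of weighted solutions with Morse index at most $j+2$, and with energy bounded independently of $m$, $S$, $f$, and $a_0$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the family.} We let the data in \eqref{eq-F} depend on $\sigma\in[-3,3]$ as follows, where $\pm$ is the sign of $\sigma$.
\begin{itemize}
\item For $|\sigma|\leq1$: $t=\sigma\eta$, $K=0$, and $b=b_\eps$.
\item For $1\leq|\sigma|\leq2$: $t=\pm\eta$, $K=(|\sigma|-1)K_0$, and $b=b_\eps$.
\item For $2\leq|\sigma|\leq3$: $t=\pm\eta$, $K=K_0$, and $b\circ\Phi_{y^\pm}^{-1}$ follows the path of Lemma \ref{lem-path}.
\end{itemize}
At a critical point, $E_\eps$ is bounded by Proposition \ref{prop-energy}. Testing the equation for $y$ with $y-y^\pm$, and using the convexity of $\Psi$, bounds the last two terms of \eqref{eq-F}. So all critical values are less than $A-1$, with $A$ independent of $\eps$, $m$, $S$, and $K_0$.

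Where $F_\sigma\leq A+1$, the quantity $K\|y-y^\pm\|_0^2$ is bounded. We choose $K_0$ so large that, on this set and for $|\sigma|\geq2$, the function $y$ is close enough to $y^\pm$ in $C^1$ for the condition of type 3 to hold.

Let $\psi$ be the average of $u=b+w$ over a closed ball contained in $\{f>0\}$. If the energy in this ball tends to zero along with $\eps$, then $u$ subconverges to $1$ or to $-1$ in $L^1$ there. Hence there is $c_1>0$ such that $\int fe\geq2c_1$ whenever $|\psi|\leq1/2$ and $\eps$ is small.

Let $\beta$ be a smooth function that vanishes on $(-\infty,c_1]$, with $0\leq\beta'\leq a_0$ and $0<\beta(2c_1)<1$. Put
\begin{equation*}
\chi=\beta\Big(\int fe\Big),\qquad\ell=\beta(2c_1)/10.
\end{equation*}
The functions $\psi$ and $\chi$ depend only on $w$. A critical point of $F_\sigma+\vartheta\chi$ is a critical point of the weighted functional with weight $1+af$, where $a=\vartheta\beta'(\int fe)\in[0,a_0]$. The two Hessians differ by a form of rank at most one.

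\emph{Step 2: reduction to finite dimensions.} Take an increasing sequence of finite-dimensional spaces $\mathcal W$ of smooth, compactly supported functions, with dense union in $H^1_0(\Omega)$. We restrict all functionals to $\mathcal X=\mathcal W\times\mathcal B_m$.

Fix $m$ and $S$, and let $\eps$ stay in a compact interval of positive numbers. Testing with $w$ and with $y$ shows that the critical points of the restrictions of $F_\sigma+\vartheta\chi$ have $w$ bounded in $H^1$ and $y$ in a compact subset of $\mathcal B_m$. As $\mathcal W$ increases, they subconverge strongly to critical points of the unrestricted functionals. The Morse index is lower semicontinuous under this convergence. In particular, strict inequalities that hold at all unrestricted critical points also hold at the restricted ones, once $\mathcal W$ is large.

We check the hypotheses of Proposition \ref{prop-count}, taking first $\eps$ small and then $\mathcal W$ large. At $\sigma=\pm3$, Proposition \ref{prop-energy} shows that all critical points have $u\equiv\mp1$. This gives (i). If (ii) failed for arbitrarily small $\eps$ and arbitrarily large $\mathcal W$, we would obtain a configuration of type 2 or 3 with $\int f\,d\|V\|\geq c_1$. This contradicts Corollary \ref{cor-match}.

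\emph{Step 3: hypothesis (iii), with $j$ independent of $\eps$, $m$, $S$, and $\mathcal W$.} Let $|\sigma|\leq1$, and let $\bar y$ be the projection of $y$ onto the first $m_0$ modes. Define $\bar F$ by replacing $y$ with $\bar y$ in the first two terms of \eqref{eq-F}. The embedding $H^k\subset C^1$ is compact. So we can fix $m_0$ such that $|F-\bar F|\leq\ell/8$ wherever one of the two is at most $A+3$. By shrinking $y-\bar y$, the sublevel sets of $\bar F$ deformation retract to their intersections with $\{y=\bar y\}$.

Let $F^{[\eps]}$ denote the restriction of $F$ to $\{y=\bar y\}$. Fix a small $\eps_0$ with $C\eps_0^{\alpha'}/\alpha'\leq\ell/8$, where $C$ and $\alpha'$ come from Corollary \ref{cor-drift}. Given $\eps<\eps_0$, for large $\mathcal W$ we have
\begin{equation*}
|\partial_{\eps'}F^{[\eps']}|<C(\eps')^{\alpha'-1}
\end{equation*}
at all critical points of $F^{[\eps']}$, for all $\eps'\in[\eps,\eps_0]$. Consider the time-dependent vector field
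\begin{equation*}
-\zeta\,\partial_{\eps'}F^{[\eps']}\,\frac{\nabla F^{[\eps']}}{|\nabla F^{[\eps']}|^2}.
\end{equation*}
Here $\zeta$ is a compactly supported cutoff function that vanishes near the critical points, and equals one where $F^{[\eps']}\leq A+4$ and the last inequality fails. Along its flow from $\eps$ to $\eps_0$, in either direction, values below $A+3$ change by at most $\ell/8$. This is a form of the stability of persistent homology \cite{CEH}.

It follows that the inclusion $F^c\subset F^{c+\ell}$ factors, up to homotopy, through a regular sublevel set of $F^{[\eps_0]}$. Since $W''\geq-2$, the Hessian of $F^{[\eps_0]}$ is everywhere positive definite on a subspace of codimension at most $j_0$. Here $j_0$ is $m_0$ plus the number of Dirichlet eigenvalues of $\Omega$ below $C\eps_0^{-2}$. So the regular sublevel sets of $F^{[\eps_0]}$ have no homology above degree $j_0$, and (iii) holds with $j=j_0+1$.

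Proposition \ref{prop-count} now gives active points of index at most $j+1$, at parameters $|\sigma|<1$. At these points $\int fe>c_1$. We let $\mathcal W$ increase, and then let $\eps\to0$.
\end{proof}

\subsection{Passing to the limit}\label{sect-limit}

Apply Proposition \ref{prop-exist} with $m\to\infty$ and $S\to\infty$, keeping $R$ fixed. Along a subsequence, the numbers $a$ converge, and the configurations converge to a varifold $V$ in $\Omega$ that is stationary for $(1+af)^{2/n}g$ and has $\int f\,d\|V\|\geq c_1$. By a diagonal argument, $V$ is a limit of weighted solutions of index at most $j+2$. By (c), its support is smooth and embedded in the interior of $\Omega$.

By Corollary \ref{cor-match}, $V$ is a graph of multiplicity one near $\partial\Omega$. The graphs of Proposition \ref{prop-exterior} converge to an exponentially decaying minimal graph over $[0,\infty)\times\gamma$. The two graphs have the same boundary value and the same flux. Their union is therefore of class $C^1$, and hence smooth.

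Let $\Sigma$ be the union of $\spt V$ and the outer graph. It has no bounded component, because the weight is admissible. So $\Sigma$ is connected, and $V$ has multiplicity one. In case (I), $\Sigma$ is a filling that meets $\{f>0\}$. In case (II), the same is true provided that $\Sigma$ stays away from the vertex.

To obtain open sets of metrics we need one more fact.

\begin{lemma}\label{lem-open}
Suppose that $g\in\mathcal G$ has a filling $\Sigma$ that meets an open set $U$. Then $g$ lies in the closure of an open subset of $\mathcal G$ whose metrics all have a filling that meets $U$.
\end{lemma}

\begin{proof}
For small $\delta>0$, the Jacobi operator $L$ of $\Sigma$ is Fredholm from the weighted H\"older space $C^{2,\alpha}_{1-\delta}$ of normal fields of size $O(r^{1-\delta})$ to $C^{0,\alpha}_{-1-\delta}$. Its cokernel consists of the Jacobi fields in $C^{2,\alpha}_{1-n+\delta}$; see \cite{LM}.

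Let $q\geq0$ be a non-zero, compactly supported smooth function on $\Sigma$. A compactly supported conformal change, trivial to first order along $\Sigma$, keeps $\Sigma$ minimal and replaces $L$ by $L-aq$. We claim that $L-aq$ is onto for small $a>0$.

If not, there are normalized solutions of $Lz_a=aqz_a$ in $C^{2,\alpha}_{1-n+\delta}$ with $a\to0$. By the Fredholm estimate, they subconverge to a Jacobi field $z_0\neq0$. Since $2\delta<n$, we may integrate by parts:
\begin{equation*}
0=\int\langle z_0,Lz_a\rangle=a\int q\langle z_0,z_a\rangle.
\end{equation*}
Hence $\int q|z_0|^2=0$, which contradicts unique continuation.

The implicit function theorem now gives, for all nearby metrics, minimal normal graphs over $\Sigma$ that are small in $C^{2,\alpha}_{1-\delta}$. These are fillings, and they meet $U$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm-A}]
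Let $g\in\mathcal G$. For large $R_0$, interpolate between $g_C$ on $\{r\leq R_0\}$ and $g$ on $\{r\geq2R_0\}$. This gives a metric on $(0,\infty)\times N$ as in case (II). In the rescaled coordinates, fix a non-zero $f\geq0$ whose support is compact in $\{0<r<\rho_0\}$ and disjoint from the cone over $\gamma$.

We claim that, for $R$ large and $a$ small, no configuration with weight $1+af$ meets both $\spt f$ and $\{r\leq3R_0/R\}$. Otherwise, a sequence of such configurations would converge to the cone over $\gamma$, by Proposition \ref{prop-deep}. By the lower density bound, this cone would meet $\spt f$.

Fix such an $R$, large enough that $\spt f\subset\{r>3R_0/R\}$. For every small $a_0$, the hypersurface $\Sigma$ constructed above lies in the region where the interpolated metric equals $g$. It is thus a filling in $M$ for $(1+af)^{2/n}g$, with $a\leq a_0$. So the metrics that admit a filling are dense in $\mathcal G$, and Lemma \ref{lem-open} completes the proof.
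\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
We are in case (I). Take $R$ so large that $\spt f\subset\{r<\rho_0\}$ after rescaling, and decrease $a_0$ so that the weights are admissible. The hypersurface $\Sigma$ proves the first assertion.

The metrics without closed minimal hypersurfaces form an open subset of $\mathcal G$, because \eqref{eq-Y} is an open condition. By the first assertion and Lemma \ref{lem-open}, for each non-empty open set $U\subset M$, an open and dense set of these metrics has a filling that meets $U$. We let $U$ run through a countable base and apply Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Apply the preceding construction, with one fixed $R$, to functions $f_l$ supported in balls that shrink to the given point. Choose $a_0$ so small at each step that the metrics converge smoothly to $g$.

The areas of the fillings in $\Omega$ are bounded independently of $l$. So are the norms of their graphs in $\{r\geq1/e\}$, by Corollary \ref{cor-match} and Proposition \ref{prop-exterior}. By Allard's compactness theorem \cite{All1}, a subsequence converges to a stationary integral varifold, and the convergence is smooth outside $\Omega$. By the monotonicity formula, the support of the limit contains the given point.
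\end{proof}

\end{document}
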